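\documentclass{article}
\usepackage{amsmath}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\mathrm{Cov}}
\begin{document}
\title{\bf Imprints of Memory in the Nonextensivity Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Power-like spectra seen in multiparticle production are often attributed to
fluctuations of the temperature. The Tsallis parameter is then $q=1+\omega$,
where $\omega$ is the relative variance of $1/T$. The dynamical derivation of
this rule assumes white noise, although memory is one of the usual reasons for
invoking nonextensivity. We extend the rule to Gaussian noise of any strength
and any correlation time. An exact formula gives an energy dependent $q$, equal
to $1+\omega$ at zero energy and tending to a value $q_\infty$ in the tail. For
positively correlated noise $q_\infty\ge1+\omega$, with equality only for white
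noise. For any superposition of exponential correlations we prove upper and
lower bounds on $q$ at every energy. They yield a test of the mechanism which
contains no noise parameters. For a single exponential they fix the ratio of
the memory time to the relaxation time, in terms of the spectrum alone, to
within a factor $1+\omega$.
\end{abstract}

\section{Introduction}

Statistical models of high energy collisions predict that the energies $\eps$
of secondaries are distributed exponentially. Measured spectra fall more
slowly and are commonly fitted by the Tsallis form \cite{T},
\begin{equation}
L_q(\eps)=\left[1+(q-1)\frac{\eps}{T_0}\right]^{-\frac{1}{q-1}} .
\label{eq:Tsallis}
\end{equation}
Wilk and W\l odarczyk \cite{WW,WWI} interpreted it as a Boltzmann factor
averaged over a fluctuating $\beta=1/T$,
\begin{equation}
L(\eps)=\av{e^{-\beta\eps}} . \label{eq:L}
\end{equation}
They showed that a temperature driven by multiplicative white noise has a
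gamma distributed $\beta$, so that $L=L_q$ with
\begin{equation}
q=1+\omega,\qquad
\omega=\frac{\av{\beta^2}-\av{\beta}^2}{\av{\beta}^2} . \label{eq:WW}
\end{equation}
This rule has since been widely used to turn fitted values of $q$ into
statements about fluctuations \cite{REV}.

White noise, however, has no memory, and in a fireball there is no reason for
the noise to be much faster than the thermal relaxation. Beyond white noise
three kinds of results are available:
\begin{itemize}
\item for any distribution of $\beta$, eq.~(\ref{eq:WW}) holds {\it to second
order in $\eps$} \cite{BC}, and a reservoir of finite heat capacity $c_V$ adds
$-1/c_V$ to $q$ in the same order \cite{BVBU};
\item for some Markovian noises one knows the {\it asymptotic power} of the
tail \cite{MT,Morita};
\item for exponentially correlated noise there are {\it approximate}
Fokker-Planck equations \cite{HJ,Fox}, which come without error bounds.
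\end{itemize}
Our aim is a statement which is exact and covers all energies.

To formulate it we define the inverse slope $T_s$ of the spectrum and a
{\it running} parameter $q(\eps)$ by\footnote{If each exponential is normalized
before averaging, the spectrum is $-L'=L/T_s$ and $L$ is the fraction of
particles above $\eps$. The function $q(\eps)$ therefore describes both
conventions.}
\begin{equation}
T_s(\eps)=-\frac{L(\eps)}{L'(\eps)}=T_0+[q(\eps)-1]\,\eps ,
\qquad T_0=\frac{1}{\av{\beta}} . \label{eq:run}
\end{equation}
This function determines the spectrum, since
$L=\exp(-\int_0^\eps d\eps'/T_s)$, and it is constant exactly when $L$ has the
form (\ref{eq:Tsallis}). Our main results are the identity (\ref{eq:main}) for
$q(\eps)$ and the inequalities
\[
\Phi\big(q(\eps)\big)\ \le\ q(\eps)-1\ \le\ \Phi\big(T_0/T_s(\eps)\big),
\]
where $\Phi$ is the Laplace transform of the noise correlator,
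eq.~(\ref{eq:Phi}). We first recall the white noise case and then introduce
memory. The results are derived in Sections 4 and 5 and applied in Section 6.
Their relation to other work is discussed at the end.

\section{White noise example}

The model of \cite{WW,WWI} describes a small region exchanging heat with its
surroundings,
\begin{equation}
\frac{dT}{dt}+\left[\frac1\tau+\xi(t)\right]T=\frac{T_0}{\tau} .
\label{eq:LE}
\end{equation}
Here $\tau$ is the relaxation time and $\xi$ is a Gaussian noise of zero mean,
understood in the Stratonovich sense. For
$\av{\xi(t)\xi(t+u)}=2D\delta(u)$ the stationary distribution of $\beta$ is the
gamma distribution with mean $1/T_0$ and shape parameter $1/(\tau D)$. In
probability theory this is known as Dufresne's identity \cite{Duf}. Hence
\begin{equation}
q-1=\omega=\tau D . \label{eq:white}
\end{equation}
One number thus gives both the variance of $\beta$ and the power of the tail.
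We shall see that memory separates these two roles.

We keep eq.~(\ref{eq:LE}) and change only the noise. Until Section 6, time is
measured in units of $\tau$, and temperature and energy in units of $T_0$. The
case $q<1$ of \cite{WWI} requires a source term depending on $\eps$ and is not
considered.

\section{Heat bath with memory}

Let the correlator be $2D_0\delta(u)+C(|u|)$, with $C$ locally integrable.
More precisely, $X(t)=\int_0^t\xi\,dt'$ is a centred Gaussian process with
stationary increments and, for $u\ge0$,
\begin{equation}
\av{[X(t+u)-X(t)]^2}=2V(u),\quad V(u)=\int_0^uD(v)\,dv,\quad
D(u)=D_0+\int_0^uC(v)\,dv . \label{eq:noise}
\end{equation}
We shall use three classes of noise, each contained in the preceding one.
\begin{itemize}
\item[(I)] {\it General memory:} $|D(u)|\le c(1+u)^\gamma$ for some
$0\le\gamma<1$, and $D(u)\to D_\infty$ as $u\to\infty$, with
$0<D_\infty\le\infty$.
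\item[(II)] {\it Positive memory:} in addition, $C\ge0$.
\item[(III)] {\it Relaxational memory:} in addition,
$C(u)=\int k e^{-ku}\mu(dk)$ for a positive measure $\mu$ on $(0,\infty)$.
\end{itemize}
Class (III) contains white noise, Ornstein-Uhlenbeck noise, the power laws
$C\propto(1+u)^{-\eta}$ for all $\eta>0$, and their sums. Condition (I) is
assumed throughout. It implies that $X$ can be taken continuous. The letters
$c,c_1,c_2$ denote positive constants whose values are immaterial.

The stationary solution of (\ref{eq:LE}) is
\begin{equation}
T(t)=\int_0^\infty e^{-u-X(t)+X(t-u)}du=e^{-t-X(t)}Z(t),\qquad
Z(t)=\int_{-\infty}^te^{s+X(s)}ds . \label{eq:sol}
\end{equation}
Therefore $\beta=Z'/Z$, and $h=\ln\beta$ satisfies
\begin{equation}
h(t)-h(0)=X(t)+\int_0^t[1-\beta(s)]\,ds . \label{eq:h}
\end{equation}

Quantities written without a time argument refer to $t=0$. Put
$Y(u)=X(0)-X(-u)$. Eq.~(\ref{eq:sol}) represents $T$ as a sum of portions of
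heat received at all earlier times. The portion of age $u$ has the normalized
weight
\begin{equation}
p(u)=\beta\,e^{-u-Y(u)} ,
\end{equation}
and the fraction of heat older than $u$ is
\begin{equation}
G(u)=\int_u^\infty p(v)\,dv=\frac{Z(-u)}{Z(0)}
=\exp\left[-\int_0^u\beta(-s)\,ds\right] . \label{eq:G}
\end{equation}
The random variable which will replace $D$ in (\ref{eq:white}) is the average
of $D(u)$ over this age distribution,
\begin{equation}
\Theta=\int_0^\infty p(u)D(u)\,du . \label{eq:Theta}
\end{equation}
In class (II) the order of integration can be changed, which gives
\begin{equation}
\Theta=D_0+\int_0^\infty C(u)G(u)\,du . \label{eq:ThetaG}
\end{equation}

Before going on we check that $T$ is finite and that $\beta$, $|h|$, the mean
age $\int up\,du$ and $|\Theta|$ have finite moments of all positive orders.
For $\beta$ this follows from Jensen's inequality on $0\le u\le1$, which gives
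$\beta\le\exp(\frac12+\int_0^1Y\,du)$.

For the other quantities let $S=\sup_{u\ge0}[-u/2-Y(u)]$. The Borell-TIS
inequality \cite{AT} states that the supremum of a continuous centred Gaussian
process on a compact interval exceeds its mean by $x$ with probability at most
$\exp(-x^2/2\sigma^2)$, where $\sigma^2$ is the largest variance on that
interval. On $[n,n+1]$ the mean supremum of $-Y$ is a constant $c_1$
independent of $n$, and $\sigma^2\le c(1+n)^{1+\gamma}$. Thus for $x>c_1$
\[
P(S>x)\le\sum_{n\ge0}
\exp\left[-\frac{(x+n/2-c_1)^2}{c_2(1+n)^{1+\gamma}}\right] ,
\]
which falls faster than any power of $x$. Moreover,
\begin{equation}
T\le2e^S,\qquad
\int_0^\infty up\,du\le4\ln\int_0^\infty e^{u/4}p\,du\le4(S+h+\ln4) ,
\label{eq:est}
\end{equation}
where Jensen's inequality was used again. Together with $|D(u)|\le c(1+u)$
this proves the claim.

We may now average (\ref{eq:h}). Stationarity gives $\av\beta=1$, so the
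constants $T_0$ in (\ref{eq:run}) and (\ref{eq:LE}) coincide for every noise.

\section{Memory as a cause of running $q$?}

In general the temperature is no longer a Markov process, so we shall work
directly with stationarity. Let $f$ be smooth on $[0,\infty)$, with $f,f',f''$
polynomially bounded, and let $F(h)=\int_0^hf(e^y)\,dy$. The trapezoidal rule
gives
\begin{equation}
F(h(t))-F(h(0))=\tfrac12\left[f(\beta(t))+f(\beta(0))\right][h(t)-h(0)]+R ,
\label{eq:trap}
\end{equation}
where $|R|$ is at most $|h(t)-h(0)|^3$ times a polynomial in $\beta(0)$ and
$\beta(t)$. By (\ref{eq:h}), every $L^n$ norm of $h(t)-h(0)$ is $O(t^{1/2})$ as
$t\to0^+$. Hence $\av{|R|}=O(t^{3/2})$.

The left side of (\ref{eq:trap}) has zero mean. On the right we insert
(\ref{eq:h}) and use
$\av{f(\beta(t))X(t)}=\av{f(\beta)[X(0)-X(-t)]}$. Dividing by $t$ we obtain
\begin{equation}
\av{(\beta-1)f(\beta)}=\lim_{t\to0^+}\frac{\av{f(\beta)\,\Delta}}{2t},
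\qquad\Delta=X(t)-X(-t) . \label{eq:step}
\end{equation}

The last average is found by Gaussian integration by parts \cite{Nov}.
According to (\ref{eq:noise}),
\[
\kappa(u)=\av{\Delta\,Y(u)}=V(u+t)-V(|u-t|) .
\]
Weighting the Gaussian measure by $\exp(a\Delta-a^2\av{\Delta^2}/2)$ is
equivalent to the shift $Y\to Y+a\kappa$. Under this shift
$d\beta/da=\beta\int p\kappa\,du$. Differentiating at $a=0$ we get\footnote{For
$t\le1$ one has $|\kappa(u)|\le2tc(2+u)^\gamma\le c_1+u/8$. The moment
estimates of Section 3 therefore hold for the shifted paths, with other
constants, uniformly in $|a|\le1$. This justifies differentiation under the
average. The same bound on $\kappa/2t$ gives dominated convergence as $t\to0$.}
\[
\av{f(\beta)\,\Delta}=\av{\beta f'(\beta)\int_0^\infty p(u)\kappa(u)\,du} .
\]
Since $\kappa(u)/2t\to D(u)$ for $u>0$, eq.~(\ref{eq:step}) becomes
\begin{equation}
\av{(\beta-1)f(\beta)}=\av{\beta f'(\beta)\,\Theta} . \label{eq:Stein}
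\end{equation}

The choice $f=\beta$ gives $\omega=\av{\beta\Theta}$. The choice
$f=e^{-\beta\eps}$ gives
\begin{equation}
L=|L'|+\eps\av{\beta e^{-\beta\eps}\Theta} . \label{eq:Lid}
\end{equation}
Comparing with (\ref{eq:run}) we find the exact formula
\begin{equation}
\boxed{\ q(\eps)-1=\av{\Theta}_\eps\ },\qquad
\av{A}_\eps\equiv\frac{\av{A\,\beta e^{-\beta\eps}}}{\av{\beta e^{-\beta\eps}}} .
\label{eq:main}
\end{equation}
In particular $q(0)=1+\omega$. In words, $q(\eps)-1$ is the noise correlator
integrated up to the age of the heat, averaged over the regions which emit at
energy $\eps$. For white noise $\Theta=D_0$, and we recover
(\ref{eq:Tsallis}) and (\ref{eq:white}).

We next show that energetic particles come from old heat. For this we need to
know that $|L'|$ is bounded below by some power of $\eps$. Put $n=\ln\eps$ and
$\bar Y=\int_n^{n+1}Y\,du$. Jensen's inequality gives
$T\ge\exp(-n-\frac12-\bar Y)$. The variance of $\bar Y-Y(n)$ does not depend on
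$n$, and $D_\infty>0$, so the Gaussian variable $\bar Y$ has variance at least
$cn$ for large $n$. Therefore
\[
L(\eps)\ge e^{-1}P(T\ge\eps)\ge e^{-1}P\left(-\bar Y\ge2n+\tfrac12\right)
\ge\eps^{-c_1}
\]
for large $\eps$. As $\beta e^{-\beta\eps}\le1/\eps$, eq.~(\ref{eq:Lid}) and the
Schwarz inequality give $L\le|L'|+(\eps|L'|\av{\Theta^2})^{1/2}$. It follows
that $|L'|\ge\eps^{-c_2}$ for large $\eps$.

Now fix $u$ and write $1-G(u)=\beta A_u$, where
$A_u=\int_0^ue^{-v-Y(v)}dv$ has all positive moments. We have
$1-G(u)\le\eps^{-1/4}$ unless $\beta>\eps^{-1/2}$ or $A_u>\eps^{1/4}$. Thus
\begin{equation}
\av{1-G(u)}_\eps\le\eps^{-1/4}+\frac{e^{-\sqrt\eps}}{|L'|}
+\frac{P(A_u>\eps^{1/4})}{\eps|L'|}\ \longrightarrow\ 0
\qquad(\eps\to\infty),
\end{equation}
because both numerators fall faster than any power. The probability density
$\av{p(u)}_\eps$ therefore loses all its weight on every bounded interval. By
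(\ref{eq:Theta}) this means that $\av\Theta_\eps\to D_\infty$.

Collecting these results, for every noise of class (I)
\begin{equation}
q(0)=1+\omega,\qquad q_\infty\equiv\lim_{\eps\to\infty}q(\eps)=1+D_\infty .
\label{eq:ends}
\end{equation}
The local power $-\eps L'/L$ tends to $1/D_\infty$. If $D_\infty=\infty$, then
$L$ falls more slowly than any power, although $\omega$ is finite.

In class (II) the function $D(u)$ is nondecreasing. Unless $C$ vanishes almost
everywhere, $D(u)<D_\infty$ near $u=0$, and then $\Theta<D_\infty$ because
$p>0$. Hence for positive memory
\begin{equation}
q(\eps)\le q_\infty,\qquad\mbox{in particular}\qquad
\boxed{\ q_\infty\ge1+\omega\ } , \label{eq:ineq}
\end{equation}
and equality at any finite energy occurs only for white noise. Within this
class the result of \cite{WW,WWI} thus has a converse: {\it the spectrum has
exactly the Tsallis form if and only if the noise is white}. Positivity
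matters here, since for $C\le0$ the same argument reverses (\ref{eq:ineq}).

\section{How far can $q$ run?}

Formula (\ref{eq:main}) still contains the history of $\beta$. We shall now
eliminate it in favour of
\begin{equation}
\Phi(s)=D_0+\int_0^\infty C(u)e^{-su}du,\qquad s>0 . \label{eq:Phi}
\end{equation}
In physical units $\Phi(s)=\tau[D_0+\int_0^\infty C(u)e^{-su/\tau}du]$.

Consider first class (II). A family of random variables is called
{\it associated} if any two nondecreasing functions of them have nonnegative
covariance, whenever it exists. Pitt's theorem \cite{Pitt} states that jointly
Gaussian variables with nonnegative covariances are associated. Association is
preserved by nondecreasing maps and by limits in distribution \cite{EPW}.

For $C\ge0$ the increments of $X$ on any time grid have nonnegative
covariances. Replace the first integral in (\ref{eq:sol}) by a finite Riemann
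sum on a grid containing $0$ and $-s$. The resulting approximations to
$\beta(0)$ and $\beta(-s)$ are nondecreasing functions of the increments.
Passing to the limit, we conclude that $\beta(0)$ and $\beta(-s)$ are
associated.

The weight $g(\beta)=\beta e^{-\beta\eps}$ in (\ref{eq:main}) is not
monotonic. We compare it with
\[
w(\beta)=\int_0^\beta e^{-x\eps}dx .
\]
Both $w$ and $w-g$ are nondecreasing, the derivative of the latter being
$\eps\beta e^{-\beta\eps}$. Therefore
\begin{equation}
\Cov\big(\beta(-s),g(\beta)\big)\le\Cov\big(\beta(-s),w(\beta)\big)
\le\Cov\big(\beta,w(\beta)\big)=\av{g(\beta)\Theta} . \label{eq:chain}
\end{equation}
The first step is association. For the second, let $W$ be a primitive of $w$.
It is convex, so $[\beta(-s)-\beta]w(\beta)\le W(\beta(-s))-W(\beta)$, and the
right side has zero mean by stationarity. The last step is (\ref{eq:Stein})
with $f=w$.

Dividing (\ref{eq:chain}) by $\av{g}$ and using (\ref{eq:main}) we get
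\begin{equation}
\av{\beta(-s)}_\eps\le q(\eps)\qquad\mbox{for all }s\ge0 .
\end{equation}
Jensen's inequality applied to (\ref{eq:G}) now gives
$\av{G(u)}_\eps\ge e^{-q(\eps)u}$. Inserting this into (\ref{eq:ThetaG}) we
obtain, for every positive memory,
\begin{equation}
q(\eps)-1\ge\Phi\big(q(\eps)\big) . \label{eq:lower}
\end{equation}

The function $x-1-\Phi(x)$ is continuous, strictly increasing, unbounded and
negative at $x=1$. It has a single zero $q_->1$, and (\ref{eq:lower}) says that
$q(\eps)\ge q_-$. Integrating (\ref{eq:run}) and using (\ref{eq:ineq}), we see
that the whole spectrum lies between two Tsallis distributions,
\begin{equation}
L_{q_-}(\eps)\le L(\eps)\le L_{q_\infty}(\eps),\qquad q_-=1+\Phi(q_-) ,
\label{eq:env}
\end{equation}
where the upper one is to be read as $1$ if $q_\infty=\infty$.

For an upper bound consider class (III). Then (\ref{eq:ThetaG}) and
(\ref{eq:Phi}) read
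\begin{equation}
\Theta=D_0+\int kN_k\,\mu(dk),\qquad
\Phi(s)=D_0+\int\frac{k}{k+s}\,\mu(dk) , \label{eq:mix}
\end{equation}
where
\[
N_k(t)=\int_0^\infty e^{-ku}\,\frac{Z(t-u)}{Z(t)}\,du .
\]
Fix $k$ and drop the index. The process $N$ is stationary, lies in $(0,1/k)$
and obeys $dN/dt=1-(k+\beta)N$. Let $\psi$ be continuous on $[0,1/k]$, with
primitive $\Psi$. Since $\av{\Psi(N(t))}$ does not depend on $t$, we have
$\av{\psi(N)[1-(k+\beta)N]}=0$. As $\psi$ is arbitrary, the conditional mean of
$\beta$ at given $N$ is
\begin{equation}
\av{\beta\,|\,N}=M,\qquad\mbox{where}\quad N=\frac1{k+M},\quad M>0 .
\label{eq:cond}
\end{equation}

Put $m=1/T_s(\eps)=|L'|/L$. The concave function $x/(k+x)$, $x\ge0$, lies below
its tangent at $x=m$:
\begin{equation}
\frac{x}{k+x}\le a+bx,\qquad a=\frac{m^2}{(k+m)^2},\quad b=\frac{k}{(k+m)^2} .
\label{eq:tan}
\end{equation}
We claim that $B=a+b\beta-N\beta$ satisfies
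$\av{Be^{-\beta\eps}\,|\,N}\ge0$. If $N\le b$, then $B$ itself is positive. If
$N>b$, then at fixed $N$ both $B$ and $e^{-\beta\eps}$ are nonincreasing
functions of $\beta$. Chebyshev's inequality for similarly ordered functions
then gives
\[
\av{Be^{-\beta\eps}\,|\,N}\ge
\left(a+bM-\frac{M}{k+M}\right)\av{e^{-\beta\eps}\,|\,N}\ge0 ,
\]
by (\ref{eq:cond}) and (\ref{eq:tan}). Averaging over $N$ we find
\[
\av{N\beta e^{-\beta\eps}}\le aL+b|L'|=\frac{|L'|}{k+m} .
\]
Thus $\av{N_k}_\eps\le1/(k+m)$ for every $k$, and (\ref{eq:mix}) yields
$\av\Theta_\eps\le\Phi(m)$.

We have therefore proved that, for every relaxational memory, every noise
strength and every energy,
\begin{equation}
\boxed{\ \Phi\big(q(\eps)\big)\ \le\ q(\eps)-1\ \le\
\Phi\big(1/T_s(\eps)\big)\ } . \label{eq:bounds}
\end{equation}
Both inequalities become equalities for white noise. If $D_\infty$ is finite,
the upper one also becomes an equality as $\eps\to\infty$, by (\ref{eq:ends}).

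The width of the window is easily estimated. By (\ref{eq:mix}), $s\Phi(s)$ is
increasing, and $1/T_s\le1\le q$. The two sides of (\ref{eq:bounds}) thus
differ at most by the factor $q(\eps)T_s(\eps)$, however long the memory is. In
particular, at $\eps=0$,
\begin{equation}
\Phi(1+\omega)\le\omega\le\Phi(1)\le(1+\omega)\,\Phi(1+\omega) .
\label{eq:omega}
\end{equation}
The variance is therefore governed by the noise correlations within about one
relaxation time, whereas the tail is governed by their full integral.

\section{Return to heavy ion collisions}

We now restore the physical units and list the consequences for the
interpretation of spectra.

The first is a test in which the noise does not appear. From
(\ref{eq:bounds}), (\ref{eq:omega}) and the monotonicity of $s\Phi(s)$ we have
\[
q-1\ge\Phi(q)\ge\frac{\Phi(1)}{q}\ge\frac\omega q,\qquad
q-1\le\Phi\left(\frac{T_0}{T_s}\right)
\le(1+\omega)\frac{T_s}{T_0}\,\Phi(1+\omega) .
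\]
Throughout class (III), therefore,
\begin{equation}
\frac{\omega}{q(\eps)}\ \le\ q(\eps)-1\ \le\
\omega(1+\omega)\,\frac{T_s(\eps)}{T_0} . \label{eq:test}
\end{equation}
All quantities here are read off the spectrum, since $T_0=T_s(0)$ and
$\omega=q(0)-1$. A spectrum violating (\ref{eq:test}) cannot come from
eq.~(\ref{eq:LE}) with any noise of this class.

As an illustration take $\omega=0.015$, the value discussed for nuclear
collisions in \cite{WWI}. Then (\ref{eq:test}) and (\ref{eq:run}) give
\[
0.0147\le q(\eps)-1\le0.0180\qquad\mbox{for }\eps\le10\,T_0 .
\]
In this range the spectrum stays close to the Tsallis form whatever the memory
time. Estimating $\omega$ from the soft part of a spectrum is thus justified
well beyond the white noise assumption. A value of $q-1$ taken from the
asymptotic tail is, by (\ref{eq:ineq}), only an upper limit on $\omega$.

The second consequence is that the difference between the two values measures
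the memory. For Ornstein-Uhlenbeck noise, $D_0=0$ and
$C(u)=(D/\tau_c)e^{-u/\tau_c}$, so that
\[
\Phi(s)=\frac{q_\infty-1}{1+s\tau_c/\tau} .
\]
The first two inequalities in (\ref{eq:omega}) can be solved for $\tau_c$:
\begin{equation}
\frac{q_\infty-1-\omega}{\omega(1+\omega)}\ \le\ \frac{\tau_c}{\tau}\ \le\
\frac{q_\infty-1-\omega}{\omega} . \label{eq:tauc}
\end{equation}
For $\omega=0.015$ the two limits differ by $1.5\%$, at any $\tau_c$.
Conversely, with this $\omega$ and $\tau_c=\tau$, the asymptotic power
$1/(q_\infty-1)$ lies between $33.0$ and $33.4$, whereas (\ref{eq:WW}) would
give $66.7$.

In real collisions the far tail is dominated by hard scattering, so a statement
at finite energy is also needed. Suppose that $r=[q(\eps)-1]/\omega$ exceeds
$1$ at some energy. By (\ref{eq:bounds}) and (\ref{eq:omega}),
$r\le\Phi(T_0/T_s)/\Phi(1+\omega)$. For the same noise this gives
\begin{equation}
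\frac{\tau_c}{\tau}\ \ge\ \frac{r-1}{1+\omega-rT_0/T_s(\eps)}\ >\ 0 .
\end{equation}

The third consequence concerns the event-by-event analysis proposed in
\cite{WWI}. Let $\bar\beta$ be the average of $\beta$ in one region over a time
$t$. By (\ref{eq:h}), $(t/\tau)(T_0\bar\beta-1)$ differs from $X(t)$ by a term
of bounded variance. For finite $D_\infty$ and $t\to\infty$ it follows that
\begin{equation}
\frac{{\rm Var}\,\bar\beta}{\av{\bar\beta}^2}\sim
2\,(q_\infty-1)\,\frac{\tau}{t} . \label{eq:ebe}
\end{equation}
Fluctuations of a long time average are thus controlled by $q_\infty-1$, which
for positive memory exceeds $\omega$. This is relevant when spectra are compared
with event-by-event cumulants, as was done recently in \cite{Dash}.

All these statements concern the stationary model (\ref{eq:LE}). Expansion,
collective flow and resonance decays also change the slopes, and they would have
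to be modelled before a comparison with data. The numbers above are
illustrations and no fit has been made.

\section{Other approaches to fluctuations and memory}

Superstatistics \cite{BC} allows an arbitrary distribution of $\beta$. The
equality $q(0)=1+\omega$ is its second order result, and the way in which small
values of $\beta$ determine the tail was studied in \cite{TB}. The slope
$1/T_s$ is the fundamental inverse temperature of \cite{Davis}, where an
averaged generalization of $q$ is also defined. In these works the distribution
of $\beta$, or the spectrum, is an input. They cannot relate the variance to the
tail, since for an arbitrary distribution the two are independent. Relations
(\ref{eq:ineq}) and (\ref{eq:test}) come from the dynamics. Another dynamical
route to (\ref{eq:Tsallis}), with noise acting on the momentum \cite{BJ}, again
uses white noise.

Power tails produced by a randomly varying damping were established rigorously
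in \cite{MT}, including the exact order for Ornstein-Uhlenbeck damping. The
value of $q_\infty$ in (\ref{eq:ends}) is what that work leads one to expect,
although our derivation needs no Markov property. For the non-Gaussian noises of
\cite{Morita} the power depends on more than the correlator, so our Gaussian
assumption cannot simply be dropped.

The closest earlier treatments of the whole distribution are the coloured noise
approximations reviewed in \cite{HJ}. They apply here because $\beta$ obeys the
noisy Verhulst equation, $d\beta/dt=\beta(1+\xi-\beta)$ in our reduced units. In
our notation Fox's approximation \cite{Fox} replaces $G(u)$ by $e^{-\beta u}$.
The decoupling approximation replaces it by $e^{-u}$, and so predicts a Tsallis
spectrum with $q-1=\Phi(1)$. Eq.~(\ref{eq:omega}) shows that this number is a
rigorous upper bound on $\omega$, too large by at most a factor $1+\omega$.
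Eq.~(\ref{eq:ends}) shows that for Ornstein-Uhlenbeck noise it overestimates
the asymptotic power by the factor $1+\tau_c/\tau$. Exact relaxation times for
such models were found in \cite{JR,MLSM}. Eq.~(\ref{eq:ebe}) is a relation of
that kind and we do not claim it as new.

Finally, the Gaussian integration by parts behind (\ref{eq:Stein}) is the
Furutsu-Novikov formula \cite{Nov}, which is also the usual starting point of
those approximations. The idea of controlling a distribution by bounding the
kernel of such an identity is taken from Stein's method, in particular from
\cite{NV}. Estimates of densities and distribution functions of integrals like
(\ref{eq:sol}) can be found in \cite{EXP}. To our knowledge the
characterization of white noise by (\ref{eq:ineq}), the bounds (\ref{eq:env})
and (\ref{eq:bounds}), and their consequences (\ref{eq:test}) and
(\ref{eq:tauc}) have not been obtained before.

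\section{Summary}

The rule $q=1+\omega$ is the memoryless case of the exact formula
(\ref{eq:main}). With memory, $q$ depends on the energy. It starts from
$1+\omega$ and tends to $1+\tau D_\infty$, and for positive correlations these
values agree only when the noise is white. For relaxational memory $q(\eps)$
obeys the bounds (\ref{eq:bounds}), which involve no expansion in the energy,
the noise strength or the correlation time. A departure from the Tsallis form
therefore carries quantitative information about the memory of the heat bath.

Two questions are left open. We have not proved that $q(\eps)$ grows
monotonically, and our lower bound does not follow its rise towards $q_\infty$.
We have also not treated an expanding system, to which our use of stationarity
does not apply.

\end{document}
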